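\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Metr}{\operatorname{Metr}}
\newcommand{\hull}[1]{\mathsf{H}_2(#1)}
\newcommand{\chull}[1]{\overline{\mathsf{H}}_2(#1)}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
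\newcommand{\UU}{\mathcal{U}}
\newcommand{\Gd}{\mathcal{G}_{\delta}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Isometry groups of arbitrary metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the groups of homeomorphisms of an arbitrary metrizable space $X$ that are full isometry groups of compatible metrics, and those that are full isometry groups of complete ones. This extends Niemiec's theorem on proper metrics on locally compact Polish spaces. If $X$ has at most $2^{\aleph_0}$ points, then for any group $G$ of isometries of $X$ a $(1+\eps)$-bi-Lipschitz change of the metric reduces the isometry group to the closed symmetrized $2$-hull of $G$. The bound $2^{\aleph_0}$ is optimal, but for proper actions no bound is needed. As a consequence, we solve Niemiec's problem on left invariant metrics for all metrizable groups. We also show that a generic compatible metric on any metrizable space with at least three points has no nontrivial isometry.
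\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ is a nonempty metrizable space and $G$ is a group of homeomorphisms of $X$. A metric on $X$ is \textit{compatible} if it induces the topology of $X$. We write $\Metr(X|G)$ for the set of all compatible $G$-invariant metrics, with the topology of uniform convergence on $X^2 = X\times X$. Isometries are bijective by definition, and $\Iso(X,d)$ is the group they form. The cardinal $2^{\aleph_0}$ is denoted by $\cc$. For $x,y\in X$ we put
$$G^s(x,y)=\{(g(x),g(y))\colon g\in G\}\cup\{(g(y),g(x))\colon g\in G\}.$$

Isometry groups are well understood up to isomorphism of topological groups, by the work of Gao and Kechris \cite{gk}, Melleray \cite{mel}, Malicki and Solecki \cite{ms} and Niemiec \cite{n2}. A finer problem is to recognize them as groups of transformations of a given space. Niemiec solved it for proper metrics \cite[Theorem~1.7]{n1}. He proved that if $X$ is locally compact and Polish and $(\card(G),\card(X))\neq(1,2)$, then $G=\Iso(X,d)$ for a proper compatible metric $d$ if and only if:
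\begin{enumerate}[({I}so1)]
\item $G$ is closed in the space $\CC(X,X)$ of continuous maps, with the compact-open topology;
\item for each compact $K\subset X$ the family $\DD_K=\{g\in G\colon g(K)\cap K\neq\varnothing\}$ is evenly continuous and pointwise precompact;
\item $G$ equals its \textit{symmetrized $2$-hull} $\hull{G}$, the set of all functions $h\colon X\to X$ with $(h(x),h(y))\in G^s(x,y)$ for all $x,y\in X$.
\end{enumerate}
He also showed that $d$ can then be found within a factor $1+\eps$ of any proper metric in $\Metr(X|G)$.

Without properness none of these conditions is necessary: all three fail for the isometry group of an infinite set with the discrete metric. The proof in \cite{n1} also depends on properness, through Ascoli's theorem, and on separability. Our aim is to remove every assumption on the space. We need the following notions.

\begin{Def}\label{def:main}
\begin{enumerate}[(a)]
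\item $G$ is \textit{evenly developable} if there are open covers $\CC_1,\CC_2,\ldots$ of $X$ with the following property. For each $x\in X$ and each neighbourhood $W$ of $x$ there are a neighbourhood $V$ of $x$ and $n\geq1$ such that
$$g\in G,\quad C\in\CC_n,\quad g(C)\cap V\neq\varnothing\quad\Longrightarrow\quad g(C)\subset W.$$
\item An \textit{open graph} on $X$ is a symmetric open subset of $X^2$ disjoint from the diagonal. For a family $\UU$ of open graphs, $\Aut(\UU)$ is the group of all homeomorphisms $h$ of $X$ with $(h\times h)(U)=U$ for each $U\in\UU$.
\item The \textit{closed hull} $\chull{G}$ of $G$ is the set of all bijections $h\colon X\to X$ such that $(h(x),h(y))$ lies in the closure of $G^s(x,y)$ for all $x,y\in X$.
\item $G$ is \textit{locally narrow} if for all $x,y\in X$ and each neighbourhood $V$ of $y$ there is a neighbourhood $U$ of $x$ such that $\{g(y)\colon g\in G,\ g(x)\in U\}$ is covered by at most $\cc$ sets of the form $g(V)$ with $g\in G$.
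\end{enumerate}
\end{Def}

Condition (d) holds trivially if each orbit has at most $\cc$ points. In particular, \textbf{every} group is locally narrow when $\card(X)\leq\cc$, for instance when $X$ is separable. Our main result is

\begin{Thm}\label{thm:main}
For a group $G$ of homeomorphisms of a metrizable space $X$ the following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $G=\Iso(X,d)$ for some compatible metric $d$;
\item $\Metr(X|G)\neq\varnothing$, and for all $d\in\Metr(X|G)$ and $\eps>0$ there is a metric $\varrho$ with $d\leq\varrho\leq d+\eps\min(d,1)$ and $\Iso(X,\varrho)=G$;
\item $G$ is evenly developable and $G=\Aut(\UU)$ for a countable family $\UU$ of open graphs.
\end{enumerate}
If $G$ is locally narrow and $(\card(G),\card(X))\neq(1,2)$, they are also equivalent to
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{3}
\item $G$ is evenly developable and $\chull{G}=G$.
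\end{enumerate}
\end{Thm}

In (ii) we have $d\leq\varrho\leq(1+\eps)d$, so $\varrho$ is complete or proper whenever $d$ is. A metric $\varrho\in\Metr(X|G)$ is constant on the closure of each set $G^s(x,y)$, and hence
\begin{equation}\label{eq:incl}
G\subset\chull{G}\subset\Iso(X,\varrho)\qquad(\varrho\in\Metr(X|G)).
\end{equation}
The last part of Theorem~\ref{thm:main} holds because the second inclusion is generically an equality.

\begin{Thm}\label{thm:hull}
Let $G$ be locally narrow, $(\card(G),\card(X))\neq(1,2)$ and $d\in\Metr(X|G)$. Then the set
$$\{\varrho\in\Metr(X|G)\colon\ \Iso(X,\varrho)=\chull{G}\}$$
contains a dense $\Gd$ subset of $\Metr(X|G)$. For each $\eps>0$ it contains a metric $\varrho$ with $d\leq\varrho\leq d+\eps\min(d,1)$.
\end{Thm}

The next result shows that $\cc$ cannot be replaced by any larger cardinal. In particular, the passage from (iv) to (iii) is unavoidable for general actions.

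\begin{Pro}\label{pro:sharp}
On the discrete space $X$ of cardinality $\cc^+$ there is a transitive, evenly developable group $G$ such that $\chull{G}=G$, but $G\neq\Iso(X,d)$ for every metric $d$ on $X$.
\end{Pro}

We list four consequences. The first one, combined with (iv), describes in particular the isometry groups of all complete separable metric spaces.

\begin{Cor}\label{cor:complete}
Let $X$ be completely metrizable. Then $G=\Iso(X,d)$ for a complete compatible metric $d$ if and only if $G$ satisfies the equivalent conditions \textup{(i)--(iii)} of Theorem~\textup{\ref{thm:main}} and
\begin{itemize}
\item[(C)] if $x\in X$, $g_n\in G$ and $g_n^{-1}g_m(x)\to x$ as $n,m\to\infty$, then the sequence $(g_n(x))$ converges.
\end{itemize}
\end{Cor}

\begin{Cor}\label{cor:proper}
Suppose that $\Metr(X|G)\neq\varnothing$.
\begin{enumerate}[\upshape(a)]
\item If $\DD_K$ is pointwise precompact for each compact $K\subset X$ (as is the case for proper actions), then $G$ is locally narrow.
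\item If \textup{(Iso1)--(Iso3)} hold and $(\card(G),\card(X))\neq(1,2)$, then $G$ satisfies condition \textup{(ii)} of Theorem~\textup{\ref{thm:main}}.
\end{enumerate}
\end{Cor}

For locally compact Polish $X$, conditions (Iso1)--(Iso2) provide a proper invariant metric, by a theorem of Abels, Manoussos and Noskov \cite{amn}. So the difficult implication of Niemiec's theorem is a special case of (b).

For a topological group $H$ let $\LL(H)$ be the group of its left translations. Recall that $H$ is \textit{Boolean} if all its squares are trivial. It is \textit{generalized dicyclic} if it is non-Abelian and has an Abelian subgroup of index $2$ outside which all elements have one and the same square, of order $2$.

\begin{Cor}\label{cor:groups}
Let $H$ be a metrizable group, $d$ a compatible left invariant metric on $H$, and $\eps>0$. There is a left invariant metric $\varrho$ with $d\leq\varrho\leq(1+\eps)d$ and $\Iso(H,\varrho)=\hull{\LL(H)}$. Consequently, $H$ has a compatible left invariant metric whose only isometries are the left translations if and only if $H$ is Boolean, or is neither Abelian nor generalized dicyclic.
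\end{Cor}

This answers the problem which closes \cite{n1} in the affirmative. The locally compact Polish case was settled in \cite{n1}. The discrete case was settled recently by Sutherland \cite{s1,s2}, with metrics taking very few values.

\begin{Cor}\label{cor:rigid}
On every metrizable space $X$ with at least three points, the compatible metrics $\varrho$ with $\Iso(X,\varrho)=\{\id_X\}$ contain a dense $\Gd$ subset of the space of all compatible metrics. For every compatible $d$ and $\eps>0$, one of them satisfies $d\leq\varrho\leq(1+\eps)d$.
\end{Cor}

Approximation by metrics without nontrivial isometries was known for proper metrics \cite{n1}. Ishiki obtained it for totally bounded metrics \cite{i2} and for strongly zero-dimensional spaces of cardinality at most $\cc$ \cite{i1,i2}.

Section~2 proves the equivalence of (i)--(iii) and Corollary~\ref{cor:complete}. Two ideas there come from \cite{n1}: making the metric constant on small open sets of pairs, and using Baire's theorem. What replaces compactness and separability is a parity argument on two scales (Lemma~\ref{lem:key}). The existence of an invariant metric, with no control of its isometry group, was characterized for separable spaces by Ben Yaacov and Melleray \cite{bm}; see also Ancel \cite{anc}. For such spaces, even developability amounts to their \textit{uniform topological equicontinuity}, in which the cover may depend arbitrarily on $x$ and $W$ (take $V$ and $W$ from a countable base).

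Section~3 deals with locally narrow groups. Its transfinite step colours the layers of a well-ordered chain alternately, a device which Sutherland \cite{s2} uses for Cayley graphs. Section~4 contains the proofs of Corollary~\ref{cor:groups} and Proposition~\ref{pro:sharp}.

\subsection*{Notation and terminology}
The diagonal of $X^2$ is denoted by $\Delta_X$, and the orbit of a point $x$ by $G.x$. For $h\colon X\to X$ we put $\hat h=h\times h$. A set $E\subset X^2$ is \textit{invariant} if $G^s(\xi)\subset E$ for all $\xi\in E$; so invariant sets are symmetric. Balls are open, and the distance to the empty set is infinite. A set in a metric space is \textit{$r$-separated} if its distinct points are at distance at least $r$. Every set $A$ has a maximal $r$-separated subset, and each point of $A$ is at distance less than $r$ from some point of that subset.

Let $\varrho\in\Metr(X|G)$. We give $X^2$ the metric
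$$\varrho_2((x,y),(x',y'))=\varrho(x,x')+\varrho(y,y').$$
The maps $\hat g$ $(g\in G)$ and the flip $(x,y)\mapsto(y,x)$ generate a group of isometries of $\varrho_2$ whose orbits are the sets $G^s(\xi)$. Hence the closures of these sets partition $X^2$. We write $[\xi]$, or $[x,y]$, for the closure of $G^s(\xi)$ where $\xi=(x,y)$, and we put $P=\{[\xi]\colon\xi\in X^2\}$. The formula
$$\varrho_P([\xi],[\zeta])=\dist_{\varrho_2}(\xi,[\zeta])=\dist_{\varrho_2}(\xi,G^s(\zeta))$$
does not depend on the representatives and defines a metric on $P$. The map $\xi\mapsto[\xi]$ is $1$-Lipschitz. Closed invariant subsets of $X^2$ are unions of members of $P$, and they correspond under this map to closed subsets of $P$. Finally, $\varrho$ takes a single value $\varrho[p]$ on each $p\in P$, and $p\mapsto\varrho[p]$ is $1$-Lipschitz for $\varrho_P$.

\section{Characterization of isometry groups\\ with respect to compatible metrics}

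We start with a criterion for a perturbation of a metric to be a metric.

\begin{Lem}\label{lem:metric}
Let $\varrho\in\Metr(X|G)$ and $s,\eps>0$. Let $f\colon X^2\to\mathbb R$ be a symmetric function such that
\begin{enumerate}[\upshape(a)]
\item $\varrho\leq f\leq\varrho+\eps s$;
\item $f(\xi)=\varrho(\xi)$ whenever $\varrho(\xi)\leq2s$;
\item $f$ is $(1+\eps)$-Lipschitz with respect to $\varrho_2$.
\end{enumerate}
Then $\lambda=f+\eps\min(\varrho,s)$ is a metric and $\varrho\leq\lambda\leq\varrho+2\eps\min(\varrho,s)$.
\end{Lem}
\begin{proof}
The estimates follow from (a) and (b). It remains to prove that $\lambda(x,z)\leq\lambda(x,y)+\lambda(y,z)$. By symmetry we may assume $\varrho(y,z)\leq\varrho(x,y)$.

If $\varrho(x,z)\leq2s$, the inequality holds because the metric $\varrho+\eps\min(\varrho,s)$ does not exceed $\lambda$ and agrees with it at $(x,z)$. Otherwise $\varrho(x,y)>s$, and (c) and (a) give
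\begin{align*}
\lambda(x,z)-\lambda(x,y)=f(x,z)-f(x,y)&\leq\min\bigl((1+\eps)\varrho(y,z),\ \varrho(y,z)+\eps s\bigr)\\
&=\varrho(y,z)+\eps\min(\varrho(y,z),s)\leq\lambda(y,z).\qedhere
\end{align*}
\end{proof}

Suppose $\Metr(X|G)\neq\varnothing$ and $A,B\subset P$. Consider the metrics $\lambda\in\Metr(X|G)$ for which there are no $h\in\Iso(X,\lambda)$ and $\xi\in X^2$ with $[\xi]\in A$ and $[\hat h\xi]\in B$. Let $\Omega(A,B)$ be the interior, in $\Metr(X|G)$, of the set of these metrics. The next lemma is the main tool of this section.

\begin{Lem}\label{lem:key}
Let $\varrho\in\Metr(X|G)$, $A,B\subset P$ and $s\in(0,1]$. Assume that $\varrho[p]\geq4s$ for all $p\in A\cup B$, and that $\varrho_P(a,b)\geq4s$ for all $a\in A$ and $b\in B$. Then for each $\eps\in(0,\frac12]$ there is $\lambda\in\Omega(A,B)$ with $\varrho\leq\lambda\leq\varrho+2\eps\min(\varrho,1)$.
\end{Lem}
\begin{proof}
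We may assume that $A$ and $B$ are nonempty. Distances in $P$ refer to $\varrho_P$. Put
$$\delta=s/4,\qquad t=\eps\delta/8,\qquad\sigma=\eps t/8.$$
Let $M$ be a maximal $\delta$-separated subset of $A$. For $a\in M$ let $S_a$ be the ball in $P$ with centre $a$ and radius $t$. Let $N$ be a maximal $(t/4)$-separated subset of $B'=\{p\in P\colon\dist(p,B)<s\}$. The sets $S_a$ $(a\in M)$ and $N$ are at mutual distances at least $\delta/2$. Denote their union by $S$, and note that $\varrho[p]\geq3s$ for $p\in S$.

Define $v\colon S\to\mathbb R$ as follows:
\begin{itemize}
\item on $S_a$, the function $v$ is constant and equal to the \textbf{even} multiple of $\sigma$ in the interval $[\varrho[a]+t,\ \varrho[a]+t+2\sigma)$;
\item for $b\in N$, the value $v(b)$ is the \textbf{odd} multiple of $\sigma$ in $[\varrho[b],\ \varrho[b]+2\sigma)$.
\end{itemize}
Then
$$0\leq v(p)-\varrho[p]\leq4t=\eps\delta/2\quad(p\in S),\qquad 0\leq v(b)-\varrho[b]\leq2\sigma=\eps t/4\quad(b\in N).$$
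Thus, if $p,q\in S$ do not lie in a common ball $S_a$, the numbers $v(p)-\varrho[p]$ and $v(q)-\varrho[q]$ differ by at most $\eps\varrho_P(p,q)$. It follows that $v$ is $(1+\eps)$-Lipschitz. Using McShane's formula \cite{mcs}, put
$$f(\xi)=\max\Bigl(\varrho(\xi),\ \sup_{q\in S}\bigl(v(q)-(1+\eps)\varrho_P([\xi],q)\bigr)\Bigr)\qquad(\xi\in X^2).$$
This function depends only on $[\xi]$, is $(1+\eps)$-Lipschitz, and equals $v([\xi])$ when $[\xi]\in S$. The expression under the supremum is at most $\varrho(\xi)+4t-\eps\varrho_P([\xi],q)$. Here $4t\leq\eps s$, and $\varrho_P([\xi],q)\geq s$ whenever $\varrho(\xi)\leq2s$. So Lemma~\ref{lem:metric} applies. It gives a metric $\lambda\in\Metr(X|G)$ which satisfies the required estimates, and also
\begin{equation}\label{eq:lambda}
\varrho\leq\lambda\leq2\varrho,\qquad\lambda(\xi)=v([\xi])+\eps s\quad\text{if }[\xi]\in S.
\end{equation}

To see that $\lambda\in\Omega(A,B)$, let $h$ be an isometry of any metric $\lambda'$ with $|\lambda'-\lambda|\leq\sigma/4$. Then
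\begin{equation}\label{eq:almost}
|\lambda(\hat h^{\pm1}\xi)-\lambda(\xi)|\leq\sigma/2\qquad(\xi\in X^2).
\end{equation}
Together with \eqref{eq:lambda}, this yields
$$\varrho_2(\hat h^{\pm1}\xi,\hat h^{\pm1}\zeta)\leq2\varrho_2(\xi,\zeta)+\sigma\qquad(\xi,\zeta\in X^2).$$
Suppose that $[\xi]\in A$ and $[\hat h\xi]\in B$. Choose $a\in M$ and $\xi_1\in a$ with $\varrho_2(\xi,\xi_1)<\delta$. Then $\varrho_2(\hat h\xi,\hat h\xi_1)<2\delta+\sigma<s$, so $[\hat h\xi_1]\in B'$. Hence there is $\zeta\in X^2$ with $[\zeta]\in N$ and $\varrho_2(\zeta,\hat h\xi_1)<t/4$. Now $\varrho_2(\hat h^{-1}\zeta,\xi_1)<t/2+\sigma<t$, so $[\hat h^{-1}\zeta]\in S_a$. By \eqref{eq:lambda}, the number $\lambda(\zeta)-\lambda(\hat h^{-1}\zeta)$ is an odd multiple of $\sigma$. This contradicts \eqref{eq:almost}.
\end{proof}

We can now encode countably many graphs in a single metric.

\begin{Thm}\label{thm:graphs}
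Let $d\in\Metr(X|G)$ and let $\UU$ be a countable family of invariant open graphs. There is a dense $\Gd$ set $\Omega\subset\Metr(X|G)$ such that $\Iso(X,\varrho)\subset\Aut(\UU)$ for all $\varrho\in\Omega$, and such that for each $\eps>0$ some $\varrho\in\Omega$ satisfies $d\leq\varrho\leq d+\eps\min(d,1)$.
\end{Thm}
\begin{proof}
For $U\in\UU$ the set $F_U=X^2\setminus U$ is closed, invariant and contains $\Delta_X$. For $n\geq1$ put
$$A_{U,n}=\{[\xi]\colon\xi\in F_U,\ d(\xi)\geq1/n\},\qquad B_{U,n}=\{[\xi]\colon\dist_{d_2}(\xi,F_U)\geq1/n\}.$$
These two sets are at $d_P$-distance at least $1/n$. Moreover $d[p]\geq1/n$ on both of them, because $\Delta_X\subset F_U$. Let $\Omega$ be the intersection of the countably many open sets $\Omega(A_{U,n},B_{U,n})$.

Let $\varrho\in\Omega$ and $h\in\Iso(X,\varrho)$. If $\xi\in F_U$ and $\hat h\xi\in U$, then $\xi\notin\Delta_X$. So $[\xi]\in A_{U,n}$ and $[\hat h\xi]\in B_{U,n}$ for large $n$, which is impossible. Thus $\hat h(F_U)\subset F_U$. The same holds for $h^{-1}$, and therefore $h\in\Aut(\UU)$.

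Next, let $d_0\in\Metr(X|G)$ satisfy $d_0\geq\mu\min(d,1)$ for some $\mu\in(0,1]$, and let $\eps>0$. We claim that $\Omega$ meets the set
$$I=\{\varrho\in\Metr(X|G)\colon\ d_0\leq\varrho\leq d_0+\eps\min(d_0,1)\}.$$
This set is nonempty and complete in the supremum distance. By Baire's theorem, it suffices to show that each $\Omega(A_{U,n},B_{U,n})\cap I$ is dense in $I$. Take $\varrho\in I$ and $\theta\in(0,1)$, and put $\varrho'=(1-\theta)\varrho+\theta d_0$. Since $\varrho'\geq\mu\min(d,1)$, the assumptions of Lemma~\ref{lem:key} hold for $\varrho'$, $A_{U,n}$, $B_{U,n}$ and $s=\mu/(4n)$. Apply that lemma with $\theta\eps/(2+2\eps)$ in place of $\eps$. As $\min(\varrho',1)\leq(1+\eps)\min(d_0,1)$, we obtain $\lambda\in\Omega(A_{U,n},B_{U,n})$ with
$$\varrho'\leq\lambda\leq\varrho'+\theta\eps\min(d_0,1).$$
Then $\lambda\in I$ and $|\lambda-\varrho|\leq\theta\eps$. Since $\theta$ was arbitrary, the claim follows.

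For $d_0=d$ the claim is the last assertion of the theorem. For $d_0=d'+\eps\min(d,1)$, where $d'\in\Metr(X|G)$ is arbitrary, it gives a member of $\Omega$ within $2\eps$ of $d'$. So $\Omega$ is dense.
\end{proof}

It remains to decide when an invariant metric exists. The next result is an equivariant form of the Moore metrization theorem. We follow the classical method of Frink \cite{fri}, which involves no arbitrary choices and therefore respects $G$.

\begin{Pro}\label{pro:exist}
$\Metr(X|G)\neq\varnothing$ if and only if $G$ is evenly developable.
\end{Pro}
\begin{proof}
If $d\in\Metr(X|G)$, let $\CC_n$ consist of all balls of radius $1/n$. When $W$ contains the ball of radius $3/n$ about $x$, take for $V$ the ball of radius $1/n$ about $x$.

Conversely, let $(\CC_n)$ be as in Definition~\ref{def:main}(a). Put $R_0=X^2$ and
$$R_n=\bigcap_{m=1}^n\ \bigcup\{g(C)\times g(C)\colon g\in G,\ C\in\CC_m\}\qquad(n\geq1).$$
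This is a decreasing sequence of invariant open neighbourhoods of $\Delta_X$. In this proof, powers of a relation are compositions, and $R(x)=\{y\colon(x,y)\in R\}$. Five successive applications of the definition show that for each neighbourhood $W$ of a point $x$ we have $R_n^5(x)\subset W$ for all large $n$.

Put $n_0(x)=0$, and let $n_{k+1}(x)$ be the least $n>n_k(x)$ with $R_n^5(x)\subset R_{n_k(x)}(x)$. The functions $n_k$ are constant on orbits. Hence the sets
$$E_k=\bigcup_{x\in X}V_k(x)\times V_k(x),\qquad\text{where }V_k(x)=R_{n_k(x)}(x),$$
are invariant open neighbourhoods of $\Delta_X$, and $E_0=X^2$. Since $E_k\subset R_k^2$, the sets $E_k(x)$ form a base of neighbourhoods of $x$.

We check that $E_{k+1}^3\subset E_k$. Let $u_{i-1},u_i\in V_{k+1}(x_i)$ for $i=1,2,3$. Choose $j\in\{1,2,3\}$ for which $n=n_{k+1}(x_j)$ is smallest. Consecutive terms of the sequence $u_0,x_1,u_1,x_2,u_2,x_3,u_3$ are then $R_n$-related. So $u_0,u_3\in R_n^5(x_j)\subset V_k(x_j)$, as required.

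For such a sequence of symmetric relations, the metrization lemma \cite[Chapter~6, Lemma~12]{kel} gives a pseudometric $d_0$ with $E_k\subset\{d_0<2^{-k}\}\subset E_{k-1}$ for all $k\geq1$. The invariant pseudometric $d=\sup_{g\in G}\min(1,d_0\circ\hat g)$ satisfies $E_k\subset\{d\leq2^{-k}\}$ and $\{d<2^{-k}\}\subset E_{k-1}$. Hence $d\in\Metr(X|G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, equivalence of \textup{(i)--(iii)}]
If (i) holds, then $G$ is evenly developable by Proposition~\ref{pro:exist}. Moreover $G=\Aut(\UU)$, where $\UU$ consists of the open graphs $\{d>q\}$ with $q$ a positive rational. This gives (iii).

If (iii) holds, then $\Metr(X|G)\neq\varnothing$ by Proposition~\ref{pro:exist}, and the members of $\UU$ are invariant. Given $d$ and $\eps$, Theorem~\ref{thm:graphs} provides $\varrho$ within the required bounds such that $G\subset\Iso(X,\varrho)\subset\Aut(\UU)=G$. This gives (ii), which clearly implies (i).
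\end{proof}

In the following proof we pass to the space of orbit closures; compare \cite{bm} for the separable case.

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
For any $d\in\Metr(X|G)$, condition (C) says that each $d$-Cauchy sequence contained in one orbit converges. So the conditions are necessary.

Conversely, assume they hold and fix $d\in\Metr(X|G)$. Let $O(x)$ be the closure of $G.x$. Give the set $Y=\{O(x)\colon x\in X\}$ the metric $(O(x),O(y))\mapsto\dist_d(x,G.y)$. The map $O\colon X\to Y$ sends each ball onto the ball of the same radius about the image of its centre, so it is continuous and open. By Hausdorff's theorem \cite{hau}, a metrizable image of a completely metrizable space under a continuous open map is completely metrizable. Let $d_Y$ be a complete compatible metric on $Y$, and put
$$d'(x,y)=d(x,y)+d_Y(O(x),O(y)).$$
Then $d'\in\Metr(X|G)$. If $(x_n)$ is $d'$-Cauchy, then $O(x_n)\to O(x)$ for some $x$, so $d(x_n,g_n(x))\to0$ for suitable $g_n\in G$. The sequence $(g_n(x))$ is $d$-Cauchy. By (C) it converges, and hence so does $(x_n)$. Thus $d'$ is complete, and it remains to apply (ii) to $d'$.
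\end{proof}

\section{Closed hulls of locally narrow groups}

In view of Theorem~\ref{thm:graphs}, to prove Theorem~\ref{thm:hull} we have to describe $\chull{G}$ by countably many open graphs. Until that proof is complete, $G$ is locally narrow, $d\in\Metr(X|G)$ is fixed, and $P$ carries the metric $d_P$.

For a family $\FF$ of subsets of $P$, let $\Gamma(\FF)$ consist of all $h\in\Iso(X,d)$ such that
$$[\hat h\xi]\in F\iff[\xi]\in F\qquad(\xi\in X^2,\ F\in\FF).$$
This is a group containing $G$.

\begin{Def}
A set $S\subset P$ is \textit{fixable} if there is a countable family $\FF$ of closed subsets of $P$ such that $[\hat h\xi]=[\xi]$ whenever $h\in\Gamma(\FF)$ and $[\xi]\in S$.
\end{Def}

Since $\Gamma(\FF)$ is a group, we then have $\hat h(p)=p$ for all $p\in S$. We may also allow $F_\sigma$ sets in $\FF$: replacing such a set by countably many closed sets with that union can only make $\Gamma(\FF)$ smaller. Our goal is to show that $P$ is fixable. When $\card(X)\leq\cc$, this already follows from the first lemma.

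\begin{Lem}\label{lem:basic}
\begin{enumerate}[\upshape(a)]
\item Subsets, countable unions and closures of fixable sets are fixable.
\item Let $S\subset P$ and let $\FF$ be a countable family of closed subsets of $P$. Suppose that for each $p\in S$ the set
$$S(p)=S\cap\{[\hat h\xi]\colon h\in\Gamma(\FF),\ \xi\in p\}$$
has at most $\cc$ elements. Then $S$ is fixable. In particular, each subset of $P$ of cardinality at most $\cc$ is fixable.
\end{enumerate}
\end{Lem}
\begin{proof}
In (a) only closures need an argument. If $h\in\Iso(X,d)$ and $\hat h(p)=p$, then $d_P([\hat h\xi],p)=d_P([\xi],p)$ for every $\xi$. Hence $d_P([\hat h\xi],[\xi])\leq2d_P([\xi],p)$, and we let $p$ tend to $[\xi]$.

We turn to (b). The union over $n$ of maximal $(1/n)$-separated subsets of $S$ is dense in $S$. So by (a) we may assume that $S$ is $(1/n)$-separated, and then all its subsets are closed in $P$. The relation $q\in S(p)$ on $S$ is symmetric. Hence each class of the equivalence relation it generates has at most $\cc$ elements. Choose $\varphi=(\varphi_k)_k\colon S\to\{0,1\}^{\mathbb N}$ which is one-to-one on each class. Add to $\FF$ the set $S$ and the sets $\varphi_k^{-1}(1)$, and call the new family $\FF'$. If $h\in\Gamma(\FF')$ and $[\xi]\in S$, then $[\hat h\xi]$ lies in $S$, belongs to the class of $[\xi]$, and has the same image under $\varphi$. Thus $[\hat h\xi]=[\xi]$.
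\end{proof}

For $S,T\subset P$ put
$$S\circ T=\{[y,z]\colon\ x,y,z\in X,\ [x,y]\in S,\ [x,z]\in T\}.$$
We omit braces around singletons. The statement $p\in q\circ q'$ means that $p$, $q$ and $q'$ are the classes of the three sides of some triangle in $X$. It is therefore symmetric in $p$, $q$ and $q'$.

For an infinite cardinal $\mm$, call a subset of $P$ \textit{$\mm$-small} if it has a dense subset of cardinality at most $\mm$. Subsets, closures and finite unions of $\mm$-small sets are $\mm$-small. A $\cc$-small set has at most $\cc^{\aleph_0}=\cc$ elements. Local narrowness enters the argument only through the following lemma.

\begin{Lem}\label{lem:small}
If $\mm\geq\cc$ and $S\subset P$ is $\mm$-small, then so is $S\circ S$.
\end{Lem}
\begin{proof}
Fix $r>0$. It suffices to cover $S\circ S$ by at most $\mm$ balls of radius $3r$. By local narrowness, for $a,b\in X$ we may choose $\delta(a,b)=\delta(b,a)\in(0,r)$ such that
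$$T(a,b)=\{g(b)\colon g\in G,\ d(g(a),a)<4\delta(a,b)\}$$
is covered by at most $\cc$ balls of radius $r$. For $u\in X$ consider the set
$$\{g(b)\colon g\in G,\ d(g(a),u)<2\delta(a,b)\}.$$
If it is nonempty, it is contained in $g_0(T(a,b))$, where $g_0\in G$ satisfies $d(g_0(a),u)<2\delta(a,b)$. So it is covered by the balls of radius $r$ with centres in some set $C(u;a,b)\subset X$ of cardinality at most $\cc$.

Every open cover of $S$ has a subcover of cardinality at most $\mm$. Hence there is a symmetric set $Z\subset X^2$ of cardinality at most $\mm$ such that the balls with centres $[a,b]$ and radii $\delta(a,b)$, for $(a,b)\in Z$, cover $S$.

Let $[x,y],[x,z]\in S$. There are $(a,b),(a',b')\in Z$ and $g,g'\in G$ with
$$d(x,g(a))+d(y,g(b))<\delta(a,b),\qquad d(x,g'(a'))+d(z,g'(b'))<\delta(a',b').$$
Since $[y,z]=[z,y]$, we may assume that $\delta(a,b)\leq\delta(a',b')$. Then $d(g^{-1}g'(a'),a)<2\delta(a',b')$. So $d(g^{-1}g'(b'),w)<r$ for some $w\in C(a;a',b')$, and
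$$d_P([y,z],[b,w])\leq d(y,g(b))+d(z,g(w))<3r.$$
There are at most $\mm$ possible points $[b,w]$.
\end{proof}

\begin{Lem}\label{lem:comp}
If $S\subset P$ is fixable, then so is $S\circ S$.
\end{Lem}
\begin{proof}
Let $\FF$ witness that $S$ is fixable. Take $p=[y,z]$, where $q=[x,y]$ and $q'=[x,z]$ belong to $S$. For $h\in\Gamma(\FF)$ and $g\in G$ we have $hg\in\Gamma(\FF)$, and hence $[hg(y),hg(z)]\in q\circ q'$. By continuity, $[\hat h\xi]$ lies in the closure of $q\circ q'$ for every $\xi\in p$. This closure has at most $\cc$ elements, by Lemma~\ref{lem:small}. Now apply Lemma~\ref{lem:basic}(b).
\end{proof}

The next lemma produces large fixable sets. An ordinal is \textit{even} or \textit{odd} according to the parity of its finite part.

\begin{Lem}\label{lem:chain}
Let $e\in X$, let $(x_\alpha)_{\alpha<\theta}$ be a transfinite sequence in $X$, and put $p_\alpha=[e,x_\alpha]$. Suppose there is an increasing family $(Q_\alpha)_{\alpha\leq\theta}$ of closed subsets of $P$ such that
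\begin{equation}\label{eq:chain}
\{p_\alpha\}\cup\bigcup_{\beta<\alpha}(p_\alpha\circ p_\beta)\ \subset\ Q_{\alpha+1}\setminus Q_\alpha\qquad(\alpha<\theta).
\end{equation}
Then $\{p_\alpha\colon\alpha<\theta\}$ is fixable.
\end{Lem}
\begin{proof}
The assumption passes to subsequences: keep the sets $Q_\alpha$ with the selected indices, together with $Q_\theta$. For each $\alpha$ there is $n$ with $\dist(p_\alpha,Q_\alpha)\geq1/n$. By Lemma~\ref{lem:basic}(a), we may assume that one $n$ serves for all $\alpha$. Then $d_P(p_\alpha,p_\beta)\geq1/n$ for $\alpha\neq\beta$.

For $i\in\{0,1\}$ put
$$T_i=\{p_\alpha\colon\alpha\text{ has parity }i\},\qquad L_i=\bigcup\{Q_{\alpha+1}\setminus Q_\alpha\colon\alpha\text{ has parity }i\}.$$
The sets $T_i$ are closed, and $L_0\cap L_1=\varnothing$. For fixed $m\geq1$ the closed sets $\{p\in Q_{\alpha+1}\colon\dist(p,Q_\alpha)\geq1/m\}$, $\alpha<\theta$, are at mutual distances at least $1/m$. So any union of them is closed, and consequently $L_0$ and $L_1$ are $F_\sigma$ sets. Let $\Gamma=\Gamma(\{T_0,T_1,L_0,L_1\})$.

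For $k\in\Gamma$, the formula $[k(e),k(x_\beta)]=p_{j(\beta)}$ defines a function $j\colon\theta\to\theta$ which preserves parity. We claim that
\begin{equation}\label{eq:up}
j(\beta)\geq\beta\qquad(\beta<\theta).
\end{equation}
Let $\beta<\gamma<\theta$ have different parities, and let $i$ be the parity of $\gamma$. By \eqref{eq:chain}, $[x_\beta,x_\gamma]\in L_i$. Hence $[k(x_\beta),k(x_\gamma)]\in L_i$. This point also belongs to $p_{j(\beta)}\circ p_{j(\gamma)}$, and $j(\beta)\neq j(\gamma)$. By \eqref{eq:chain} again, the larger of $j(\beta)$ and $j(\gamma)$ has parity $i$. Thus $j(\beta)<j(\gamma)$. If $\beta<\gamma$ have the same parity, we get $j(\beta)<j(\beta+1)<j(\gamma)$. So $j$ is strictly increasing, which implies \eqref{eq:up}.

Now let $h\in\Gamma$ and $[\xi]=p_\beta$. Then $[\hat h\xi]=p_\alpha$ for some $\alpha$. Choose $g\in G$ such that $(g(e),g(x_\beta))$ or its flip is at distance less than $1/n$ from $\xi$. The point $[hg(e),hg(x_\beta)]$ lies in $T_0\cup T_1$ and is at distance less than $1/n$ from $p_\alpha$, so it equals $p_\alpha$. Applying \eqref{eq:up} to $k=hg$, we obtain $\alpha\geq\beta$. The same argument for $h^{-1}$ and $\hat h\xi$ gives $\beta\geq\alpha$. Hence $[\hat h\xi]=[\xi]$.
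\end{proof}

\begin{Pro}\label{pro:fix}
The whole space $P$ is fixable.
\end{Pro}
\begin{proof}
Fix $e\in X$. The proof has three steps.

\smallskip
\textbf{S1.} \textit{The set $S=\{[e,g(e)]\colon g\in G\}$ is fixable.}

Let $\kappa$ be the least cardinality of a dense subset of $S$. By Lemma~\ref{lem:basic}, we may assume that $\kappa>\cc$. Let the points $s_\alpha=[e,g_\alpha(e)]$, $\alpha<\kappa$, be dense in $S$. We shall choose $k_\alpha\in G$ recursively and put
$$p_\alpha=[e,k_\alpha(e)],\qquad p'_\alpha=[g_\alpha(e),k_\alpha(e)]=[e,g_\alpha^{-1}k_\alpha(e)].$$
Once $k_\beta$ has been chosen for all $\beta<\alpha$, where $\alpha\leq\kappa$, let
$$R_\alpha=\{p_\beta,p'_\beta\colon\beta<\alpha\},\qquad Q_\alpha=\overline{R_\alpha\cup(R_\alpha\circ R_\alpha)},\qquad Q_\alpha^*=Q_\alpha\cup(Q_\alpha\circ Q_\alpha).$$
For $\alpha<\kappa$, Lemma~\ref{lem:small} shows that $Q_\alpha^*\cup(Q_\alpha^*\circ s_\alpha)$ is $\max(\card(\alpha),\cc)$-small. So it does not contain $S$, and we choose $k_\alpha$ with $p_\alpha$ outside it. The triangle $e$, $g_\alpha(e)$, $k_\alpha(e)$ shows that
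\begin{equation}\label{eq:triangle}
p_\alpha\in p'_\alpha\circ s_\alpha\qquad\text{and}\qquad s_\alpha\in p_\alpha\circ p'_\alpha.
\end{equation}
Hence neither $p_\alpha$ nor $p'_\alpha$ lies in $Q_\alpha^*$.

We check \eqref{eq:chain} for the sequence $(p_\alpha)$. Its left-hand side is contained in $Q_{\alpha+1}$ by construction, and $p_\alpha\notin Q_\alpha$. If some $q\in Q_\alpha$ belonged to $p_\alpha\circ p_\beta$ with $\beta<\alpha$, we would have $p_\alpha\in q\circ p_\beta\subset Q_\alpha^*$, which is false. The same argument applies to $(p'_\alpha)$. By Lemma~\ref{lem:chain}, $R_\kappa$ is a union of two fixable sets. By \eqref{eq:triangle}, $S$ lies in the closure of $R_\kappa\circ R_\kappa$. So $S$ is fixable, by Lemmas~\ref{lem:basic} and~\ref{lem:comp}.

\smallskip
\textbf{S2.} \textit{Let $(x_\alpha)_{\alpha<\theta}$ be points such that the orbits $G.e$ and $G.x_\alpha$ $(\alpha<\theta)$ are at mutual distances at least $1/n$. Then the points $p_\alpha=[e,x_\alpha]$ form a fixable set.}

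Write $O(x)$ for the closure of $G.x$. Let $Y_\alpha$ be the closure of $G.e\cup\bigcup_{\beta<\alpha}G.x_\beta$, so that $O(x_\alpha)\subset Y_{\alpha+1}\setminus Y_\alpha$. Let $Q_\alpha$ be the closed subset of $P$ which corresponds to the closed invariant set $Y_\alpha\times Y_\alpha$. Clearly $p_\alpha\in Q_{\alpha+1}\setminus Q_\alpha$.

Suppose $[x,y]=p_\alpha$ and $[x,z]=p_\beta$ with $\beta<\alpha$. One of the points $x,y$ lies in $O(e)$ and the other in $O(x_\alpha)$. Likewise, one of $x,z$ lies in $O(e)$ and the other in $O(x_\beta)$. These three orbit closures are pairwise disjoint, so $x\in O(e)$, $y\in O(x_\alpha)$ and $z\in O(x_\beta)$. Thus $[y,z]\in Q_{\alpha+1}\setminus Q_\alpha$, and Lemma~\ref{lem:chain} applies.

\smallskip
\textbf{S3.} \textit{Conclusion.}

For each $n$ take a maximal family $(x_\alpha)$ as in S2, and put $X_n=G.e\cup\bigcup_\alpha G.x_\alpha$. By maximality, $\dist(x,X_n)<1/n$ for all $x\in X$. For $g\in G$, the triangle $e$, $g(e)$, $g(x_\alpha)$ shows that
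$$[e,g(x_\alpha)]\in[e,g(e)]\circ[e,x_\alpha].$$
So $\{[e,x]\colon x\in X_n\}$ is fixable, by S1, S2 and Lemmas~\ref{lem:basic}(a) and~\ref{lem:comp}. The union of these sets is dense in $T=\{[e,x]\colon x\in X\}$, and hence $T$ is fixable. Finally, $P=T\circ T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
If $\card(X)\leq2$, then by assumption $G$ consists of all permutations of $X$, and there is nothing to prove. Let $\card(X)\geq3$. Proposition~\ref{pro:fix} gives a countable family $\FF$ of closed subsets of $P$ with $\Gamma(\FF)\subset\chull{G}$. For $F\in\FF$ define the closed sets
$$E_F=\{\xi\in X^2\colon[\xi]\in F\},\qquad Y_F=\{x\in X\colon(x,x)\in E_F\}.$$
Let $\UU$ consist of the sets $\{d>q\}$ for positive rational $q$, together with
$$X^2\setminus(E_F\cup\Delta_X),\qquad X^2\setminus(Y_F^2\cup\Delta_X),\qquad(X\setminus Y_F)^2\setminus\Delta_X\qquad(F\in\FF).$$
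This is a countable family of invariant open graphs.

Let $h\in\Aut(\UU)$ and $F\in\FF$. Then $h\in\Iso(X,d)$, and $\hat h$ preserves $E_F\setminus\Delta_X$. Moreover, $h$ preserves the number of points which a two-point set has in $Y_F$. If $\chi$ is the characteristic function of $Y_F$ and $u=\chi\circ h-\chi$, this means that $u(x)+u(y)=0$ for all $x\neq y$. As $X$ has at least three points, $u=0$. So $\hat h$ preserves $E_F\cap\Delta_X$ as well.

We have shown that $\Aut(\UU)\subset\Gamma(\FF)\subset\chull{G}$. The assertion now follows from Theorem~\ref{thm:graphs} and \eqref{eq:incl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, last part]
Condition (i) implies (iv), by Proposition~\ref{pro:exist} and \eqref{eq:incl}. Condition (iv) implies (ii), by Proposition~\ref{pro:exist} and Theorem~\ref{thm:hull}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:proper}]
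Fix $d\in\Metr(X|G)$.

(a) Suppose local narrowness fails for $x$, $y$ and $V$, where $V$ contains the ball of radius $r$ about $y$. We can then choose $g_n\in G$ with $d(g_n(x),x)<1/n$ and $g_n(y)\notin\bigcup_{m<n}g_m(V)$. All $g_n$ belong to $\DD_K$ for the compact set $K=\{x,g_1(x),g_2(x),\ldots\}$. So the points $g_n(y)$ lie in a compact set. But their mutual distances are at least $r$, a contradiction.

(b) By (a) and Theorem~\ref{thm:hull}, it suffices to show that the sets $G^s(x,y)$ are closed, since then $\chull{G}\subset\hull{G}=G$. Let $g_n\in G$ and $(g_n(x),g_n(y))\to(x',y')$. All $g_n$ belong to $\DD_K$ for the compact set $K=\{x,x',g_1(x),g_2(x),\ldots\}$. By (Iso2) and Tychonoff's theorem, a subnet of $(g_n)$ converges pointwise to a map $g$. Since the $g_n$ preserve $d$, so does $g$, and the convergence is uniform on compact sets. By (Iso1), $g\in G$. Hence $(x',y')=(g(x),g(y))\in G^s(x,y)$. Limits of flipped pairs are handled by symmetry.
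\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
The group $\{\id_X\}$ is locally narrow and equals its closed hull. Apply Theorem~\ref{thm:hull}.
\end{proof}

\section{Isometry groups of homogeneous metric spaces}

We finish with two kinds of transitive actions. For translations of a group the hull is always realized, whereas for actions with very large stabilizers it need not be.

We use Niemiec's computation of the hull of the group of translations \cite[Theorem~3.5 and Lemma~3.6]{n1}. For every topological group $H$, the set $\hull{\LL(H)}$ is a group of homeomorphisms. It equals $\LL(H)$ if $H$ is Boolean, or is neither Abelian nor generalized dicyclic. In all other cases $\LL(H)$ has index $2$ or $8$ in it.

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Take $X=H$ and $G=\LL(H)$, so that $\card(G)=\card(X)$. Let $x,y\in H$ and let $V$ be a neighbourhood of $y$. Then $U=Vy^{-1}x$ is a neighbourhood of $x$, and $\{ay\colon a\in H,\ ax\in U\}=V$. So $G$ is locally narrow. The sets
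$$G^s(x,y)=\bigl\{(u,v)\in H^2\colon\ u^{-1}v\in\{x^{-1}y,\ y^{-1}x\}\bigr\}$$
are closed, and all members of $\hull{G}$ are bijections. Hence $\chull{G}=\hull{G}$, and Theorem~\ref{thm:hull} gives the first assertion. By the Birkhoff--Kakutani theorem, every metrizable group has a compatible left invariant metric. So the second assertion follows from the first one, \eqref{eq:incl} and the result quoted above.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:sharp}]
We start from the countable random graph with infinitely many colours. This is a countable set $X_0$ together with a colouring $\gamma$ of its two-point subsets by the elements of $I_0=\mathbb N$, which has the following property. For each finite $F\subset X_0$ and each $\varphi\colon F\to I_0$ there is $x\in X_0\setminus F$ with $\gamma\{x,y\}=\varphi(y)$ for all $y\in F$. It is built by adding one point at a time.

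Let $\tau$ be a permutation of $I_0$. By the back-and-forth argument, every finite partial injection $h$ of $X_0$ satisfying $\gamma\{h(x),h(y)\}=\tau(\gamma\{x,y\})$ extends to a permutation of $X_0$ satisfying the same identity.

Let $N_0$ be the set of all permutations of $X_0$. Consider the three-sorted structure $(X_0,I_0,N_0)$, equipped with the colouring and the evaluation map $N_0\times X_0\to X_0$. It satisfies the following first-order statements about such structures $(X,I,N)$:
\begin{enumerate}[(1)]
\item each two-point subset of $X$ has exactly one colour, each colour occurs, and each member of $N$ acts as a permutation of $X$;
\item any point can be sent to any other by a colour-preserving member of $N$;
\item any two-point set can be sent to any other of the same colour by a colour-preserving member of $N$;
\item for any two distinct colours, some member of $N$ interchanges them and preserves each of the remaining colours.
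\end{enumerate}
Since $I_0$ is infinite, the compactness and L\"owenheim--Skolem theorems give a model $(X,I,N)$ of (1)--(4) of cardinality $\cc^+$ with $\card(I)=\cc^+$. By (1), $\card(X)=\cc^+$.

Give $X$ the discrete topology, and let $G$ be the group of all colour-preserving permutations of $X$. It is transitive by (2). The cover by singletons shows that it is evenly developable. Every member of $\chull{G}$ preserves colours, so $\chull{G}=G$.

Now let $d$ be any $G$-invariant metric on $X$. By (3), the distance between two distinct points depends only on the colour of the pair. As $\card(I)>\cc$, two different colours give the same distance. The permutation which (4) provides for these two colours is an isometry of $d$, and it does not belong to $G$.
\end{proof}

\end{document}
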